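\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A short proof of superconvergence for sums of free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short elementary proof of Kargin's bound on the support of
a sum of bounded free random variables, removes its smallness hypothesis and
finds the best constant.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In Voiculescu's free probability theory, normalized sums of free random
variables converge to the semicircle law. This law has compact support, so one
can ask a question with no classical counterpart: do the supports of the sums
converge as well? Bercovici and Voiculescu \cite{BV} showed that, for uniformly
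bounded summands, they do. This is part of the phenomenon that they named
\emph{superconvergence}. Kargin \cite{K} made the statement quantitative.
Suppose that centered free variables have total variance $v$ and norms at most
$L_i$, and put $T=\sum_i L_i^3$. His theorem says that if $T/v^{3/2}$ is small,
then the support of the sum extends beyond $[-2\sqrt v,2\sqrt v]$ by less than
$cT/v$, where $c$ is an absolute constant.

Here we derive this theorem directly from the definition of freeness and the
Cauchy--Schwarz inequality. The argument does not need $T/v^{3/2}$ to be small.
It bounds the excess by $T/(4v)$, and an example shows that the constant $1/4$
is optimal.

The proof in \cite{K} is complex-analytic and runs through ten lemmas. It adds
the functional inverses of the Cauchy transforms by Voiculescu's formula,
estimates them by Lagrange inversion, locates critical points by Rouch\'e's
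theorem, and recovers the support by analytic continuation and Stieltjes
inversion. Neufeld \cite{N} adapted this scheme to obtain a faster rate for
randomly weighted sums. Maejima and Sakuma \cite{MS} recently estimated the
same inverse functions in terms of third absolute moments, with the Kolmogorov
distance as their goal. We do not know of an earlier proof of Kargin's theorem
that avoids these transforms.

Our method comes from the literature on norms of free operators. The closest
result is Voiculescu's inequality \cite{V86,V98}, which for self-adjoint
variables reads
\begin{equation}\label{voiculescu}
\Bigl\|\sum_i X_i\Bigr\|\le 2\sqrt v+\max_i L_i .
\end{equation}
Its proof, presented also by Junge \cite{J}, sorts reduced words by their first
letter. We borrow this device, and Lemma~\ref{words} below is standard. The use
of Cauchy--Schwarz estimates with adjustable parameters is also familiar in this
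subject, for instance from the norm computations of Picardello and Pytlik
\cite{PP} and of Lehner \cite{L}.

Inequality (\ref{voiculescu}) does not contain Kargin's theorem, because
$\max_i L_i$ may be far larger than $T/v$ (Example~\ref{outlier}). What we add
is Lemma~\ref{one}, an estimate for a single summand whose error term is cubic
in its norm. None of the results quoted above is used in the proofs.

Section~\ref{s2} sets up the notation and states the theorem. Section~\ref{s3}
records the consequence of freeness that we need, and Section~\ref{s4} proves
the theorem. Section~\ref{s5} checks that the constant is optimal.

\section{Main theorem}\label{s2}

\begin{definition}
A \emph{noncommutative probability space} consists of a unital $C^*$-algebra
$\mathcal A$ and a linear functional $E$ on it such that $E(I)=1$ and
$E(A^*A)>0$ for $A\ne0$. Elements of $\mathcal A$ are \emph{random variables},
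and $A$ is \emph{centered} if $E(A)=0$. The \emph{distribution} of a
self-adjoint $A$ is the compactly supported probability measure $\mu$ on
$\mathbb R$ with $E(p(A))=\int p\,d\mu$ for all polynomials $p$.
\end{definition}

In \cite{K} the functional $E$ is also a trace. We will not need this property.

\begin{definition}
Let $X_1,\dots,X_k$ be self-adjoint. A \emph{reduced word} is a product
$A_1\cdots A_m$, $m\ge1$, in which $A_s$ is a centered polynomial in $X_{i(s)}$
and $i(s)\ne i(s+1)$ for $s<m$. We say that it \emph{begins with} the index
$i(1)$. The variables $X_1,\dots,X_k$ are \emph{free} if every reduced word is
centered.
\end{definition}

For each $n$, let $X_{n,1},\dots,X_{n,k_n}$ be free, centered, self-adjoint
variables with $\|X_{n,i}\|\le L_{n,i}$. Put
\[
S_n=\sum_{i=1}^{k_n}X_{n,i},\qquad
v_n=\sum_{i=1}^{k_n}E(X_{n,i}^2),\qquad
T_n=\sum_{i=1}^{k_n}L_{n,i}^3,
\]
and let $\mu_n$ be the distribution of $S_n$.

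\begin{theorem}\label{main}
For every $n$ with $v_n>0$, the support of $\mu_n$ is contained in
\[
\Bigl[-2\sqrt{v_n}-\frac{T_n}{4v_n},\ 2\sqrt{v_n}+\frac{T_n}{4v_n}\Bigr].
\]
\end{theorem}

\begin{rem}
Theorem 1 of \cite{K} assumes that $\limsup T_n/v_n^{3/2}<2^{-12}$. It
concludes that, for large $n$, the support lies in the open interval with
endpoints $\pm(2\sqrt{v_n}+cT_n/v_n)$. Since $v_n>0$ forces $T_n>0$,
Theorem~\ref{main} gives this conclusion for every $c>1/4$, and in particular
for the value $c=5$ stated in \cite{K}.
\end{rem}

\begin{example}[Weighted sums]
Let $Y_1,\dots,Y_n$ be free, centered and self-adjoint, with variance $1$ and
norm at most $L$. If the real weights $\theta_i$ satisfy $\sum\theta_i^2=1$,
then the support of the distribution of $\sum\theta_iY_i$ extends beyond
$[-2,2]$ by at most $\frac14L^3\sum|\theta_i|^3$. For equal weights this is
$L^3/(4\sqrt n)$, and the bound holds from $n=1$ on.
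\end{example}

\begin{example}[One large summand]\label{outlier}
Let the $n$th row consist of $n$ symmetric variables with values $\pm1$ and one
symmetric variable with values $\pm n^{1/3}$. Then $v_n=n+n^{2/3}$ and
$T_n=2n$, so the hypothesis of \cite{K} holds. Theorem~\ref{main} bounds the
excess over $2\sqrt{v_n}$ by $1/2$, whereas (\ref{voiculescu}) bounds it only
by $n^{1/3}$.
\end{example}

\begin{example}[An extremal two-point law]\label{sharp}
Let the $n$th row consist of $n$ variables that take the values $1$ and $-1/2$
with probabilities $1/3$ and $2/3$. Then $v_n=n/2$ and $T_n=n$, and the right
endpoint in Theorem~\ref{main} is $\sqrt{2n}+1/2$. In Section~\ref{s5} we check
that the support of $\mu_n$ contains a point $x$ with
\begin{equation}\label{lower}
|x|\ge\sqrt{2(n-1)}+\tfrac12 .
\end{equation}
For any $c<1/4$ and all large $n$, this exceeds
$2\sqrt{v_n}+cT_n/v_n=\sqrt{2n}+2c$. Thus the constant $1/4$ cannot be lowered,
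even when $T_n/v_n^{3/2}\to0$.
\end{example}

\section{Preliminary results}\label{s3}

We fix a row, drop the index $n$ and write $\sigma_i^2=E(X_i^2)$. Let
$V\subset\mathcal A$ be the unital algebra generated by $X_1,\dots,X_k$, with
the inner product $\langle\xi,\eta\rangle=E(\eta^*\xi)$ and the corresponding
norm $\|\cdot\|_2$. If $A\in V$ is self-adjoint, then
$\langle A\xi,\eta\rangle=\langle\xi,A\eta\rangle$. Moreover,
$\xi^*(\|A\|I\pm A)\xi\ge0$, and so
\begin{equation}\label{form}
|\langle A\xi,\xi\rangle|\le\|A\|\,\|\xi\|_2^2 .
\end{equation}
Let $V_i$ be the linear span of the reduced words that begin with $i$.

\begin{lemma}\label{words}
\textup{(i)} $V$ is the orthogonal sum
$\mathbb CI\oplus V_1\oplus\dots\oplus V_k$.

\textup{(ii)} If $\eta\in V$ is orthogonal to $V_i$, then
$\langle X_i\eta,\eta\rangle=0$ and $\|X_i\eta\|_2=\sigma_i\|\eta\|_2$.
\end{lemma}

\begin{proof}
(i) Reduced words are centered, that is, orthogonal to $I$. If two reduced
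words $w$ and $y$ begin with different indices, then $y^*w$ is reduced, so
$\langle w,y\rangle=0$.

To see that the sum is all of $V$, it is enough to check that it is invariant
under left multiplication by each $X_i$. If $w$ is $I$ or a reduced word that
does not begin with $i$, then $X_iw$ is reduced. Every other reduced word has
the form $Aw$, with $w$ as before and $A$ a centered polynomial in $X_i$. In
this case,
\[
X_iAw=\bigl(X_iA-E(X_iA)I\bigr)w+E(X_iA)\,w,
\]
and both terms belong to the sum.

(ii) By (i), $\eta$ is a linear combination of $I$ and of reduced words that do
not begin with $i$. For every centered polynomial $A$ in $X_i$ we therefore
have $A\eta\in V_i$, and hence $\langle A\eta,\eta\rangle=0$. Take $A=X_i$ and
$A=X_i^2-\sigma_i^2I$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

The proof has two steps.
\begin{enumerate}
\item For a unit vector $\xi$, we bound $\langle X_i\xi,\xi\rangle$ in terms of
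the squared length $u_i$ of the component of $\xi$ in $V_i$.
\item We add these bounds, using that $\sum_iu_i\le1$ by orthogonality.
\end{enumerate}

\begin{lemma}\label{one}
Let $\xi\in V$ have $\|\xi\|_2=1$, let $\zeta_i$ be its component in $V_i$, and
put $u_i=\|\zeta_i\|_2^2$. Then
\[
|\langle X_i\xi,\xi\rangle|\le u_i+\sigma_i^2+\tfrac14L_i^3 .
\]
\end{lemma}

\begin{proof}
We omit the index $i$ and assume that $L>0$, since otherwise $X=0$. The vector
$\eta=\xi-\zeta$ is orthogonal to $V_i$, and $\|\eta\|_2^2=1-u$. By
Lemma~\ref{words}(ii), $\langle X\eta,\eta\rangle=0$. Hence, for every real
$\lambda$,
\[
\langle X\xi,\xi\rangle
=\langle X(\zeta+\lambda\eta),\zeta+\lambda\eta\rangle
+2(1-\lambda)\operatorname{Re}\langle X\eta,\zeta\rangle .
\]
We bound the first term by (\ref{form}), and the second by the Cauchy--Schwarz
inequality and Lemma~\ref{words}(ii). Together with $2ab\le a^2+b^2$, this
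gives
\begin{align*}
|\langle X\xi,\xi\rangle|
&\le L\bigl(u+\lambda^2(1-u)\bigr)+2\sigma\,|1-\lambda|\sqrt{u(1-u)}\\
&\le\sigma^2+Lu+(1-u)\bigl[L\lambda^2+u(1-\lambda)^2\bigr].
\end{align*}
The square bracket is smallest at $\lambda=u/(L+u)$, where it equals
$Lu/(L+u)$. With this choice,
\[
|\langle X\xi,\xi\rangle|
\le\sigma^2+\frac{Lu(L+1)}{L+u}
=\sigma^2+u+\frac{u(L^2-u)}{L+u}.
\]
In the last fraction, the numerator is at most $L^4/4$ and the denominator is
at least~$L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing all $X_i$ and $L_i$ by $\sqrt v$ divides both the support and the
stated interval by $\sqrt v$, so we may assume that $v=1$. Put $M=2+T/4$. For a
unit vector $\xi\in V$, Lemmas~\ref{one} and~\ref{words}(i) give
\[
|\langle S\xi,\xi\rangle|
\le\sum_iu_i+\sum_i\sigma_i^2+\frac14\sum_iL_i^3\le M .
\]
By homogeneity, $|\langle S\xi,\xi\rangle|\le M\|\xi\|_2^2$ for all $\xi\in V$.
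Taking $\xi=p(S)$, we obtain
\[
\int(M\pm x)\,p(x)^2\,\mu(dx)\ge0
\]
for every real polynomial $p$. Since $\mu$ has compact support, the same holds
for every real continuous $p$ by uniform approximation. Choosing
$p(x)=\max(x-M,0)$ and $p(x)=\max(-x-M,0)$ shows that $\mu$ has no mass outside
$[-M,M]$.
\end{proof}

\section{Optimality of the constant}\label{s5}

It remains to verify (\ref{lower}), which plays no role in the proof of
Theorem~\ref{main}. The endpoints of the support for two-point laws are known
(compare Example 3 in \cite{K}). We include the usual Jacobi matrix computation
for completeness.

Let $n\ge2$ and let $X_1,\dots,X_n$ be as in Example~\ref{sharp}, so that
$X_i^2=\frac12X_i+\frac12I$. Let $W_m$ be the sum of the $n(n-1)^{m-1}$
products $X_{i(1)}\cdots X_{i(m)}$ in which neighboring indices differ. Then
\[
SW_m=W_{m+1}+\frac12W_m+\frac{n-1}2W_{m-1},\qquad m\ge2 .
\]
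Polarizing Lemma~\ref{words}(ii), we get
$\langle X_i\eta,X_i\eta'\rangle=\frac12\langle\eta,\eta'\rangle$ for $\eta$
and $\eta'$ orthogonal to $V_i$. This lets us cancel common initial factors.
By Lemma~\ref{words}(i), distinct products of the above kind are therefore
orthogonal, and a product of length $m$ has squared norm $2^{-m}$.
Consequently, the vectors $e_m=W_m/\|W_m\|_2$ are orthonormal and, with
$\beta=\sqrt{(n-1)/2}$,
\[
Se_m=\beta e_{m+1}+\tfrac12e_m+\beta e_{m-1},\qquad m\ge2 .
\]
For $\xi=N^{-1/2}(e_2+\dots+e_{N+1})$, inequality (\ref{form}) gives
\[
\|S\|\ge\langle S\xi,\xi\rangle=\tfrac12+2\beta\,(1-1/N).
\]
Letting $N\to\infty$, we find that $\|S\|\ge\frac12+\sqrt{2(n-1)}$. Finally,
$E$ is strictly positive on nonzero positive elements, so the support of $\mu$
is the whole spectrum of $S$. It therefore contains a point of modulus $\|S\|$,
which proves (\ref{lower}).

\end{document}
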